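\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\tup}[1]{\langle#1\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}

\title[Hartogs and Lindenbaum inside Easton's model]{Realising all Hartogs--Lindenbaum pairs inside Easton's model}
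\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Axiom of choice, Hartogs number, Lindenbaum number, Easton forcing, relative constructibility.}
\subjclass[2020]{Primary 03E25; Secondary 03E35}

\begin{document}

\begin{abstract}
Karagila and Ryan-Smith proved that, consistently with $\ZF$, any two infinite cardinals $\lambda\leq\kappa$ are the Hartogs and Lindenbaum numbers of some set. We give a short proof which uses neither symmetric systems nor their iterations. The model is generated in one step inside Easton's model of $\ZFC$, and is analysed by exchanging the tails of two Cohen sets.
\end{abstract}

\maketitle

\section{Introduction}

Under the Axiom of Choice, one ordinal records the size of a set. Without it a set can still be measured against the ordinals, but there are two natural ways to do so, by injections and by surjections, and they may give different answers.

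\begin{defn}
The \emph{Hartogs number} $\aleph(X)$ of a set $X$ is the least ordinal that does not inject into $X$. Its \emph{Lindenbaum number} $\aleph^*(X)$ is the least non-zero ordinal onto which $X$ cannot be mapped.
\end{defn}

These numbers go back to \cite{hartogs} and \cite{lindenbaum-tarski}. In $\ZF$ both exist, both are cardinals, and $\aleph(X)\leq\aleph^*(X)$. By a theorem of Pincus, published in \cite{pelc}, they agree for every $X$ exactly when all well-ordered families of non-empty sets have choice functions. They can be very far apart: Monro \cite{monro} built a model in which every non-zero ordinal is the image of a Dedekind-finite set. Karagila and Ryan-Smith \cite{krs} showed that all possible pairs of infinite values can occur together.\footnote{See also \cite[Section~3.6]{rs-thesis}.}

\begin{mainthm}[Karagila--Ryan-Smith]
The theory $\ZF+{}$``whenever $\lambda\leq\kappa$ are infinite cardinals, some set $X$ has $\aleph(X)=\lambda$ and $\aleph^*(X)=\kappa$'' is consistent if and only if $\ZF$ is.
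\end{mainthm}

Their proof assigns to each pair a symmetric system, made from a wreath product and a filter of subgroups that must be shown to be normal. These systems are placed at a recursively chosen sequence of cardinals and combined in a finite-support product of class length. A distributivity argument, together with a preservation theorem for iterated symmetric extensions \cite[Theorem~9.2]{karagila-iterating}, then shows that each rank stabilises, so that $\ZF$ holds and the witnesses survive.

The proof below needs none of these steps. We take $\kappa$ pairs of twins, and call a function on them admissible if it has fewer than $\kappa$ values and separates fewer than $\lambda$ of the pairs. Inside Easton's model we represent the twins by Cohen sets modulo $L$, and form the inner model generated by the admissible functions, for all $\lambda\leq\kappa$ together. As the surrounding model satisfies $\ZFC$, checking $\ZF$ takes a few lines. One symmetry argument, made directly in the final model, shows that no inadmissible ordinal-valued function has appeared. We quote only two textbook results, Easton's theorem and the usual criterion for being an inner model. Some construction of class size is unavoidable, since by \cite{rs-spectrum} no set-sized symmetric extension of a model of $\ZFC$ realises every pair.

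Several ideas are borrowed. The plan of supplying all the short injections and surjections, and excluding longer ones by transpositions, is that of \cite{krs}. The twins are Russell's socks. Altering a generic set beyond the reach of a condition goes back to Feferman \cite{feferman}, and equivalence classes of generic sets are a familiar source of indistinguishable objects, as in \cite{blass}. Analysing a model through definability from its generators is the standard treatment of Cohen's first model; see \cite{halpern-levy,hayut-shani}. Admissible functions play the part of the partitions used as supports in some permutation models, for example in \cite{venkataramani}. Finally, Easton supports have been used for products of symmetric systems in Ryan-Smith's further work on these numbers \cite{rs-eccentricity}.

\subsection{Structure of the paper}
Section~\ref{s:prelim} recalls the two standard tools. Section~\ref{s:single} gives a forcing-free criterion for a set to have prescribed Hartogs and Lindenbaum numbers. Section~\ref{s:all} defines the model and verifies the criterion for every pair, and Section~\ref{s:questions} closes with a question.

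\section{Preliminaries}\label{s:prelim}

Cardinals are initial ordinals, $\tup{x,y}$ is $\{\{x\},\{x,y\}\}$, and $\sd$ denotes symmetric difference. Our ground model is $L$, and a filter is \emph{generic} if it meets every dense class definable over $L$ with parameters. As usual, the reader may take $L$ to be a countable transitive model of $\ZFC+V=L$; reading the argument through the forcing relation turns it into a relative consistency proof.

\subsection{Easton forcing}
Work in $L$. An \emph{index} is a pair $i=\tup{\mu,\nu}$ with $\mu$ an infinite regular cardinal and $\nu<\mu^+$, and we write $\mu_i$ for $\mu$. A \emph{co-ordinate} is a pair $\tup{i,\varepsilon}$ with $i$ an index and $\varepsilon<\mu_i$. Let $\bbP$ be the class of functions $p$ from a set of co-ordinates to $2$ such that
\[
\abs{\{\tup{i,\varepsilon}\in\dom(p)\mid\mu_i\leq\rho\}}<\rho\quad\text{for every infinite regular }\rho,
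\]
ordered by reverse inclusion. This is Easton's forcing for the function $\mu\mapsto\mu^+$. A generic filter $G$ gives, for each index $i$, the \emph{Cohen set}
\[
c_i=\{\varepsilon<\mu_i\mid(\exists p\in G)\,p(i,\varepsilon)=1\}.
\]
The next theorem is due to Easton \cite{easton}. See \cite[Chapter~15]{jech}, and \cite[Chapter~2]{friedman} for the formulation with a predicate for $G$.

\begin{thm}\label{thm:easton}
Let $G\subseteq\bbP$ be generic. Then $L[G]$ has the same cardinals as $L$ and satisfies $\ZFC$, including Separation and Replacement for formulas that mention $G$. The forcing theorem holds for such formulas. In particular, if $a\in L$ and $L[G]\vDash\varphi(a,G)$, then there is $p\in G$ such that $L[G']\vDash\varphi(a,G')$ for every generic $G'$ containing $p$.\qed
\end{thm}

From now on we fix a generic $G$ and work in $L[G]$, allowing $G$ in the definitions of classes.

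\subsection{The model generated by a class}
For a transitive set $B$, let $L(B)=\bigcup_\gamma L_\gamma(B)$ be the constructible hierarchy starting from $L_0(B)=B$. It is the least inner model of $\ZF$ that has $B$ as an element. For a transitive class $A$, let $A_\theta$ be the set of members of $A$ of rank less than $\theta$, and put
\[
L(A)=\bigcup_{\theta\in\Ord}L(A_\theta).
\]
The following lemma is folklore.

\begin{lem}\label{lem:LA}
$L(A)$ is an inner model of $\ZF$ that includes $A$. Each of its elements is definable in $\tup{L[G],\in,A}$ from finitely many ordinals and members of $A$.
\end{lem}

\begin{proof}
If $\theta<\theta'$ then $A_\theta\in L(A_{\theta'})$, as rank is absolute. So $L(A)$ is an increasing union of inner models, and is therefore transitive and closed under the G\"odel operations. By Replacement, each subset of $L(A)$ is included in some $L_\gamma(A_\theta)$, which is an element of $L(A)$; that is, $L(A)$ is almost universal. A transitive, almost universal class that is closed under the G\"odel operations is an inner model of $\ZF$ \cite[Theorem~13.9]{jech}.

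By induction on $\gamma$, each element of $L_\gamma(A_\theta)$ is definable from $A_\theta$ together with finitely many ordinals and members of $A_\theta$. The set $A_\theta$ is definable from $\theta$ using the predicate $A$.
\end{proof}

\section{Recognising a single pair}\label{s:single}

Fix infinite cardinals $\lambda\leq\kappa$, regular or singular. For $\xi<\kappa$, we call the points $\tup{\xi,0}$ and $\tup{\xi,1}$ of $\kappa\times2$ \emph{twins}.

\begin{defn}
A function $h\colon\kappa\times2\to\Ord$ is \emph{admissible} for $\tup{\lambda,\kappa}$ if it has fewer than $\kappa$ values and separates fewer than $\lambda$ pairs of twins:
\[
\abs{\ran(h)}<\kappa\qquad\text{and}\qquad\abs{\{\xi<\kappa\mid h(\xi,0)\neq h(\xi,1)\}}<\lambda.
\]
\end{defn}

\begin{lem}\label{lem:closure}
Let $h_1,\dots,h_m$ be admissible, let $E\subseteq\kappa\times2$ be finite, and let $h\colon\kappa\times2\to\Ord$. Suppose that $h(u)=h(v)$ whenever $u,v\notin E$ and $h_k(u)=h_k(v)$ for all $k$. Then $h$ is admissible. In particular, changing an admissible function at finitely many points leaves it admissible.
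\end{lem}

\begin{proof}
The number of values of $h$ is at most $\abs{E}+\prod_{k=1}^m\abs{\ran(h_k)}<\kappa$. A pair of twins separated by $h$ either meets $E$ or is separated by some $h_k$, and there are fewer than $\lambda$ such pairs.
\end{proof}

Suppose that $X=\{x_u\mid u\in\kappa\times2\}$, with the $x_u$ distinct. For a function $h$ on $\kappa\times2$, write $\hat h$ for its copy on $X$, given by $\hat h(x_u)=h(u)$.

\begin{prop}\label{prop:criterion}
Let $\calM$ be an inner model of $\ZF$ such that:
\begin{enumerate}
\item if $h\colon\kappa\times2\to\kappa$ is admissible and lies in $L$, then $\hat h\in\calM$; and
\item if $h\colon\kappa\times2\to\Ord$ and $\hat h\in\calM$, then $h$ is admissible.
\end{enumerate}
Then $X\in\calM$, and in $\calM$ we have $\aleph(X)=\lambda$ and $\aleph^*(X)=\kappa$.
\end{prop}

\begin{proof}
For $0<\alpha<\kappa$, let $h(\xi,n)=\xi$ if $\xi<\alpha$, and $h(\xi,n)=0$ otherwise. This function has range $\alpha$ and separates no twins, so by (1) the surjection $\hat h\colon X\to\alpha$ is in $\calM$, as is its domain $X$. By (2), no function in $\calM$ maps $X$ onto $\kappa$. Thus $\aleph^*(X)=\kappa$ in $\calM$.

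For $\beta<\lambda$, let $h(\xi,0)=\xi$ if $\xi<\beta$, and let $h$ take the value $\beta$ everywhere else. This function has range $\beta+1$ and separates only the twins with $\xi<\beta$, so $\hat h\in\calM$. It takes each value below $\beta$ exactly once, and so yields an injection $\beta\to X$ in $\calM$. Finally, suppose that $g\colon\lambda\to X$ is an injection in $\calM$. Extend $g^{-1}$ to a function $\hat h\in\calM$ on $X$ by giving it the value $\lambda$ outside $\ran(g)$. Each of the $\lambda$ points $u$ with $h(u)<\lambda$ shares its value with no other point, so $h$ separates it from its twin. This contradicts (2). Thus $\aleph(X)=\lambda$ in $\calM$.
\end{proof}

\section{Realising every pair in one model}\label{s:all}

The letters $r$ and $t$ range over pairs $\tup{\lambda,\kappa}$ of infinite cardinals with $\lambda\leq\kappa$. Given $t=\tup{\lambda,\kappa}$ and $u=\tup{\xi,n}\in\kappa\times2$, let $c^t_u\subseteq\kappa^+$ be the Cohen set with index $\tup{\kappa^+,\kappa\cdot\lambda+2\cdot\xi+n}$. The arithmetic here is ordinal arithmetic, and serves only to give different pairs $\tup{t,u}$ different indices. Put
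\[
x^t_u=\{c^t_u\sd d\mid d\subseteq\kappa^+,\ d\in L\}\qquad\text{and}\qquad X^t=\{x^t_u\mid u\in\kappa\times2\}.
\]
If $u\neq v$ then $x^t_u\neq x^t_v$. Indeed, any condition leaves both $c^t_u$ and $c^t_v$ undecided at some $\varepsilon<\kappa^+$, so it can be extended to make $c^t_u\sd c^t_v$ differ at $\varepsilon$ from a given $d\in L$. By genericity, $c^t_u\sd c^t_v\notin L$.

A \emph{generator} is a function of the form
\[
\hat h^t=\{\tup{x^t_u,h(u)}\mid u\in\kappa\times2\},
\]
where $t=\tup{\lambda,\kappa}$, and $h\colon\kappa\times2\to\kappa$ lies in $L$ and is admissible for $t$. Let $A$ be the least transitive class containing every generator. Our model is
\[
\calM=L(A).
\]
It satisfies $\ZF$ by Lemma~\ref{lem:LA}, and condition (1) of Proposition~\ref{prop:criterion} holds for each $X^t$ by construction. To obtain condition (2), we show that two elements of $X^t$ can be exchanged without disturbing a given condition.

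\begin{lem}\label{lem:swap}
Let $t=\tup{\lambda,\kappa}$, let $u,v\in\kappa\times2$ be distinct, and let $p\in G$. There is a generic $G'$ containing $p$, with $L[G']=L[G]$, such that when the definitions above are applied to $G'$ in place of $G$:
\begin{enumerate}
\item every Cohen set other than $c^t_u$ and $c^t_v$ is unchanged;
\item $x^t_u$ and $x^t_v$ are exchanged;
\item a generator $\hat h^r$ is unchanged if $r\neq t$, or if $r=t$ and $h(u)=h(v)$; and
\item the class $A$ is unchanged.
\end{enumerate}
\end{lem}

\begin{proof}
Let $i$ and $j$ be the indices of $c^t_u$ and $c^t_v$. As $\kappa^+$ is regular, there is $\delta<\kappa^+$ above every $\varepsilon$ for which $\tup{i,\varepsilon}$ or $\tup{j,\varepsilon}$ is in $\dom(p)$. Exchanging the co-ordinates $\tup{i,\varepsilon}$ and $\tup{j,\varepsilon}$ for all $\varepsilon$ with $\delta\leq\varepsilon<\kappa^+$ gives an automorphism of $\bbP$ that is definable in $L$ and fixes $p$. Let $G'$ be the image of $G$. Then $G'$ is generic, $p\in G'$, $L[G']=L[G]$, and (1) holds.

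Let $d=(c^t_u\sd c^t_v)\cap\delta$. By density, some condition in $G$ is defined on all of $\{i,j\}\times\delta$, so $d\in L$. Passing to $G'$ replaces $c^t_u$ by $c^t_v\sd d$ and $c^t_v$ by $c^t_u\sd d$, which gives (2).

By (1) and (2), the generators for $r\neq t$ are unchanged, while the generator for $t$ given by $h$ is replaced by the one given by $h\circ\tau$, where $\tau$ is the transposition of $u$ and $v$. This gives (3). By Lemma~\ref{lem:closure}, $h\mapsto h\circ\tau$ permutes the admissible functions $\kappa\times2\to\kappa$ that lie in $L$. So the class of all generators is unchanged, and (4) follows.
\end{proof}

\begin{prop}\label{prop:admissible}
Let $t=\tup{\lambda,\kappa}$, and let $f\colon X^t\to\Ord$ be a function in $\calM$. Then $u\mapsto f(x^t_u)$ is admissible for $t$.
\end{prop}

\begin{proof}
Apart from generators and ordinals, the members of $A$ have the forms
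\[
\tup{x^r_w,\gamma},\qquad\{x^r_w,\gamma\},\qquad\{x^r_w\},\qquad x^r_w,\qquad c^r_w\sd d,
\]
with $\gamma\in\Ord$ and $d\in L$. Each of these is definable in $\tup{L[G],\in}$ from $c^r_w$ and an element of $L$. By Lemma~\ref{lem:LA}, we may therefore fix a definition of $f$ in $\tup{L[G],\in,A}$ whose parameters are an element of $L$, finitely many Cohen sets $c^r_w$, and finitely many generators. Let $E$ be the finite set of those $w$ for which $c^t_w$ is on this list, and let $\hat h^t_1,\dots,\hat h^t_m$ be the generators for $t$ on the list.

Suppose that $u,v\in(\kappa\times2)\setminus E$ are distinct and that $h_k(u)=h_k(v)$ for all $k$. By Lemma~\ref{lem:closure}, it is enough to show that $f(x^t_u)=f(x^t_v)$.

Let $\gamma=f(x^t_u)$. In the statement ``$f(x^t_u)=\gamma$'', replace $f$ by its definition, and then replace $A$, $x^t_u$, and the listed Cohen sets and generators by their definitions from $G$. The result is a true statement $\varphi(a,G)$ with $a\in L$. Take $p\in G$ for this statement as in Theorem~\ref{thm:easton}, and then $G'$ as in Lemma~\ref{lem:swap}, so that $\varphi(a,G')$ holds in $L[G']=L[G]$. Passing to $G'$ changes neither the structure $\tup{L[G],\in,A}$ nor any of the listed parameters, so our definition still defines $f$. But $x^t_u$ has been replaced by $x^t_v$. Hence $\varphi(a,G')$ says that $f(x^t_v)=\gamma$.
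\end{proof}

\begin{proof}[Proof of the Main Theorem]
Since $L\subseteq\calM\subseteq L[G]$, the three models have the same cardinals. We have seen that $\calM\vDash\ZF$. For each $t=\tup{\lambda,\kappa}$, the set $X^t$ satisfies condition (1) of Proposition~\ref{prop:criterion} by construction, and condition (2) by Proposition~\ref{prop:admissible}. So $\aleph(X^t)=\lambda$ and $\aleph^*(X^t)=\kappa$ in $\calM$. The consistency of $\ZF$ gives that of $\ZFC+V=L$, and hence that of the stated theory. The converse is trivial.
\end{proof}

\section{Open questions}\label{s:questions}

Karagila and Ryan-Smith ask in \cite{krs} what restrictions $\ZF$ places on the class of realised pairs. We do not know the answer to the following special case.

\begin{qn}
Assume $\ZF$, and suppose that for every infinite cardinal $\kappa$ some set $X$ has $\aleph(X)=\aleph_0$ and $\aleph^*(X)=\kappa$. Must every pair of infinite cardinals $\lambda\leq\kappa$ be realised?
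\end{qn}

The lifting constructions of \cite[Section~5]{rs-eccentricity} supply the pairs with $\lambda<\kappa$, and well-orderable sets supply those in which $\lambda=\kappa$ is a successor. What remains is the case in which $\lambda=\kappa$ is an uncountable limit cardinal.

\end{document}
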